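\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\begin{document}
\title{High-frequency statistics of localised waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We calculate the joint statistics of the amplitudes $u_1,u_2$ transmitted at
two frequencies through a multi-mode disordered waveguide, for a large
frequency difference $\delta\omega$ and any ratio of the length $L$ to the
localisation length $\xi$. Earlier theory reached only the pure moments
$\langle\cC^k\rangle$ of $\cC=u_1u_2^*$. We find that the mixed moment
$\langle\cC^{q+k}\cC^{*q}\rangle$ equals $\langle\cC^k\rangle$ times the square
of a frequency-independent average, taken over a Brownian motion of
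transmission eigenvalues that carry $k$ mobile tags. This holds for every $k$
without time-reversal symmetry and for $k=0,1$ with it. For $L\gg\xi$ the
average has a closed form, which shows that the stretched exponential tail of
$\langle\cC\rangle$ comes from rare waveguides that are anomalously transparent
at both frequencies. With time-reversal symmetry $\langle\cC^3\cC^*\rangle$ has
instead an algebraic tail $\propto\delta\omega^{-3}$. We also obtain the next
term in the exponent of $\langle\cC\rangle$, which ends its factorisation in
very long waveguides.
\end{abstract}
\maketitle

A wave that has crossed a random medium carries a record of the time it spent
there. The record is read by comparing the transmitted amplitudes $u_1$ and
$u_2$ at two frequencies $\omega_1=\omega_2+\delta\omega$. In a waveguide of
length $L$ well below the localisation length $\xi$ the two amplitudes are
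jointly Gaussian \cite{Tig99}, up to corrections known from perturbation theory
\cite{Ber94}. For $L\gtrsim\xi$, Beenakker, van Bemmel, and Brouwer
\cite{Bee99} found the mean of $\cC=u_1u_2^*$ at large $\delta\omega$, by
continuing Brouwer's solution for an absorbing waveguide \cite{Bro98} to an
imaginary absorption rate. The mean factorises into the stretched exponential
of diffusion theory and a frequency-independent function of $L/\xi$. The same
continuation gives $\langle\cC^k\rangle$, but it cannot give a moment that
contains both $\cC$ and $\cC^*$ \cite{Bee99,Bee01}. Later theories have treated
the mean transmitted pulse in a self-consistent approximation \cite{Ski04}, the
reflected pulse \cite{Tit00}, and local two-point functions of an infinite wire
\cite{Skv07,Kha17}. For the fluctuations of transmission at two frequencies in
a localised multi-mode waveguide we know only of simulations and resonance
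models, such as those of Ref.\ \cite{Muc97}.

Is the factorisation a property of the mean alone, or of the whole
distribution? Since the common phase of $u_1$ and $u_2$ is random, the only
moments are $\langle\cC^kI_1^pI_2^q\rangle$ and their conjugates, with
$I_j=|u_j|^2$. Our result is
\begin{equation}
\langle\cC^kI_1^pI_2^q\rangle=\langle\cC^k\rangle\,m_{kp}\,m_{kq}\,
[1+\cO(L_\omega/L)], \label{main}
\end{equation}
where $m_{kq}$ depends on $L/\xi$ but not on $\delta\omega$. Here
$L_\omega\approx\sqrt{2D/\delta\omega}$, with $D$ the diffusion coefficient.
The integers $p,q$ and the ratio $L/\xi$ are arbitrary, and are held fixed as
$L_\omega/L\to0$. Equation (\ref{main}) holds for all $k$ if time-reversal
symmetry is broken ($\beta=2$) and for $k=0,1$ if it is present ($\beta=1$). We
will see that it fails for $\beta=1$, $k=2$. The case $p=q=0$ is that of Ref.\
\cite{Bee99}, whose exponent we carry one order further at the end of the
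paper.

We use the isotropic model of a waveguide with $N\gg1$ modes and mean free path
$l$ \cite{Mel92,Bee97}, with the same disorder at both frequencies
\cite{Tit00}. We write $\epsilon=\delta_{\beta,1}$, $M=N+\epsilon$,
$\xi=\beta Ml$, and $z=L/l$. The scattering matrix $S_j$ at frequency
$\omega_j$ consists of the transmission matrices $t_j$ (entrance to exit) and
$t_j'$ (exit to entrance), and the reflection matrices $r_j$ (at the exit) and
$r_j'$ (at the entrance). A thin slice with reflection matrix $dB$, attached at
the exit, changes them according to the It\^o equations
\begin{equation}
\begin{aligned}
dt_j&=-r_j\,dB^\dagger t_j+(i\omega_j\tau-\tfrac12)t_j\,dz,&
dr_j&=dB-r_j\,dB^\dagger r_j+(2i\omega_j\tau-1)r_j\,dz,\\
dt_j'&=-t_j'\,dB^\dagger r_j+(i\omega_j\tau-\tfrac12)t_j'\,dz,&
dr_j'&=-t_j'\,dB^\dagger t_j ,
\end{aligned}\label{sde}
\end{equation}
with $\tau=l^2/2D$. The contractions of the noise are $dB_{ab}\,dB_{cd}=0$ and
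\begin{equation}
dB_{ab}\,dB_{cd}^*=(\delta_{ac}\delta_{bd}+\epsilon\,\delta_{ad}\delta_{bc})
\,dz/M,\quad\text{so that}\quad
dB\,Y\,dB^\dagger=(\tr Y+\epsilon Y^{\rm T})\,dz/M. \label{noise}
\end{equation}
The ensemble is invariant under interchange of the two ends. It is convenient
to define
\begin{equation}
\gamma=-i\tau\delta\omega,\quad\kappa=\sqrt{\gamma^2+2\gamma},\quad
\rho=1+\gamma-\kappa,\quad L_\omega=l/{\rm Re}\,\kappa>0, \label{kappa}
\end{equation}
so that $\kappa=(1-\rho^2)/2\rho$. For $\tau\delta\omega\ll1$ one has
$\rho\to1$, $\kappa\to(1-i)l/L_\omega$, and
$L_\omega\to\sqrt{2D/\delta\omega}$. Larger $\delta\omega$ is allowed as well,
although the model is then special in giving all modes the same velocity.

Forward scattering multiplies $t_1$ and $t_2$ by the same uniformly distributed
unitary matrices. A single transmission amplitude may therefore be represented
as $u_j=a^\dagger t_jb/N$, with independent standard complex Gaussian vectors
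$a,b$, as is done at one frequency in Refs.\ \cite{Kog95,Lan96}. (To normalise
the vectors one multiplies a moment by $N^{2n}/[N(N+1)\cdots(N+n-1)]^2$, with
$n=k+p+q$.) In the Wick average of
$u_1^{p+k}u_1^{*p}\times u_2^{*\,q+k}u_2^{q}$, at least $k$ pairings of $a$ and
$k$ pairings of $b$ connect the two frequencies. Consider the terms with
exactly $k$ of each. The pairings inside $u_1^{p+k}u_1^{*p}$ then form closed
traces of $\cT_1=t_1^\dagger t_1$ and $k$ open strings. Apart from powers of
$N$, their sum is $(p+k)!\,p!/k!$ times the coefficient of $\zeta^p$ in
$[a^\dagger t_1(1-\zeta\cT_1)^{-1}b]^k/\det(1-\zeta\cT_1)$. Pairing the open
strings gives
\begin{gather}
\langle\cC^kI_1^pI_2^q\rangle=
\frac{(p+k)!\,p!\,(q+k)!\,q!}{N^{2(k+p+q)}}\,\langle\Phi[h_p,h_q]\rangle+\cdots,
\qquad
\Phi[f_1,f_2]=\tr_k\,f_2(\cT_2)\,(t_2^\dagger t_1)^{\otimes k}f_1(\cT_1),
\label{wick}\\
\sum_{q}\zeta^qh_q(\cT)=\frac{[(1-\zeta\cT)^{-1}]^{\otimes k}}{\det(1-\zeta\cT)}.
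\label{hq}
\end{gather}
Here $\tr_k$ is the trace over symmetric tensors of rank $k$, and the dots
stand for terms with more connecting pairings. In the eigenbasis of $\cT$, with
eigenvalues $T_i=1-R_i$, a symmetric tensor is labelled by occupation numbers
$n_i$ that add up to $k$. We will say that channel $i$ carries $n_i$
\emph{tags}. The operator (\ref{hq}) is diagonal in this basis, with
eigenvalues $\prod_i(1-\zeta T_i)^{-1-n_i}$.

To compute $\langle\Phi\rangle$ we sort the variables into fast and slow ones.
The idea of eliminating the reflection matrices adiabatically is Brouwer's
\cite{Bro98}. What is new here is that each $S_j$ is unitary, so that two
complete sets of transmission eigenvalues remain slow and have to be treated
non-perturbatively.

In $\Phi$, and in every product generated from it by Eq.\ (\ref{sde}), the mode
indices at the exit are summed in pairs. A sum that joins two matrices of equal
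frequency can be removed by unitarity, using $t^\dagger t=1-r'^\dagger r'$,
$t^\dagger r=-r'^\dagger t'$, $r^\dagger r=1-t'^\dagger t'$, and the analogous
relations from $SS^\dagger=1$. We call the remaining sums \emph{junctions}:
positive if they join $S_1$ to $S_2^*$, negative if they join $S_2$ to $S_1^*$.
Every product is then built from three kinds of factors and their conjugates.
These are the matrices $r_j'$, which have no exit index, the loops
$\rho_n=\tr w^n/M$ with $w=r_1r_2^\dagger$, and open chains. The shortest
chains are
\begin{equation}
y=t_2^\dagger t_1,\qquad y'=t_1't_2'^\dagger,\qquad
V_1=t_1'r_2^\dagger t_1,\qquad V_2=t_2^\dagger r_1t_2'^\dagger, \label{chains}
\end{equation}
with one, one, two, and two junctions. Longer chains, such as
$y_1=t_2^\dagger wt_1$, contain additional pairs of reflection matrices.

The drift in Eq.\ (\ref{sde}) gives a factor $-(1+\gamma)$ for each positive
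junction. A contraction (\ref{noise}) across that junction gives a factor
$\rho_1$. Any other contraction within one chain cuts out a loop and leaves a
shorter chain with the same ends. To leading order in $1/M$ the drifts, denoted
by a dot, therefore form a triangular system. It starts with
\begin{equation}
\begin{aligned}
\dot\rho_1&=1-2(1+\gamma)\rho_1+\rho_1^2+\epsilon(\rho_2-1)/M,&
\dot\rho_2&=-4(1+\gamma-\rho_1)\rho_2+4\rho_1(1-\rho_1),\\
\dot y&=-(1+\gamma-\rho_1)y+\epsilon y_1/M,&
\dot y_1&=-3(1+\gamma-\rho_1)y_1+(1-2\rho_1+\rho_2)y,
\end{aligned}\label{fast}
\end{equation}
where the two equations on the left are exact. For $L\gg L_\omega$ the loops
settle at their fixed point, with fluctuations of order $1/M$, and $y_1$
follows $y$:
\begin{equation}
\langle\rho_1\rangle=\rho-\frac{\epsilon(1+2\rho)\theta}{M},\qquad
\rho_2=\frac{2\rho^2}{1+\rho},\qquad y_1\to\theta y,\qquad
\theta\equiv\frac{\rho}{(1+\rho)^2}. \label{fixed}
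\end{equation}
The arrow means that $y_1-\theta y$ decays at the rate $3\kappa$. More
generally, the eigenvalue that belongs to a product of chains with $n_+$
positive and $n_-$ negative junctions is $-n_+\kappa-n_-\kappa^*$. Products of
the shortest chains are eigenvectors, and functions of $r_1',r_2'$ do not
evolve at all.

All remaining contractions keep their factor $1/M$. It is compensated at most
by a trace that contains two transmission matrices, which is bounded by the
conductance, of order $N/z$ or less. At fixed $L/\xi$ these terms are of order
$1/z$, while the eigenvalues are separated by at least ${\rm Re}\,\kappa$. The
expansion parameter is thus $\eta=L_\omega/L$. This counting remains valid for
small $\kappa$. Indeed, $X=1-w$ obeys the same equation as $t_1t_2^\dagger$
apart from a source $\gamma(2-X)\,dz$. When the chains are written in terms of
$X$, all coefficients of the triangular system are therefore linear in $\gamma$
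and $\tr X^n/M$, and hence of order $\kappa$.

A symmetry prevents $\Phi$ from coupling to products that decay more slowly
than itself. For $\beta=2$ the equations are invariant under
$t_1\to e^{i\phi}t_1$, $t_1'\to e^{-i\phi}t_1'$. This multiplies $\Phi$ by
$e^{ik\phi}$, a chain with an odd number of junctions by $e^{\pm i\phi}$, and
every other factor by 1. Each product generated from $\Phi$ has therefore at
least $k$ junctions. For $\beta=1$ one has $t'=t^{\rm T}$, so only $\phi=\pi$
is allowed, and the same conclusion holds for $k\le1$. This is the origin of
the restriction on Eq.\ (\ref{main}), which we assume for now.

We can now write down the equation for $\Phi$. The terms that involve a single
frequency define an operator $\cL_k$, by the rule that the drift of
$t^{\otimes k}f(\cT)$ is
$t^{\otimes k}[k(i\omega\tau-\frac12)f+(2l/\xi)\cL_kf]$. Two factors $y$
contract according to
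$dy_{ab}\,dy_{cd}=(y_{1,ad}\,y_{cb}+y_{ad}\,y_{1,cb})\,dz/M$ for $\beta=2$.
It\^o's formula then gives exactly
\begin{equation}
\dot\Phi=-k(1+\gamma-\rho_1)\Phi+\frac{k(k-1+\epsilon)}{M}\,\Phi_1
+\frac{2l}{\xi}\bigl(\Phi[\cL_kf_1,f_2]+\Phi[f_1,\cL_kf_2]\bigr)+\cR,
\label{exact}
\end{equation}
where $\Phi_1$ is $\Phi$ with one $y$ replaced by $y_1$. The remainder $\cR$
collects the contractions $dt_2^\dagger\,df_1$, $dt_1\,df_2$, and $df_1\,df_2$.
Because $f_j$ is a function of $r_j'$, these multiply the $k$ factors $y$ by
$V_1$, by $V_2$, and by $yy'$ or its conjugate, respectively. Each term of
$\cR$ is thus a product of shortest chains with $k+2$ junctions. It decays
faster than $\Phi$ by $2\,{\rm Re}\,\kappa$ and is fed only at order $1/z$, so
its average is smaller by a factor $\eta$ than the terms with $\cL_k$. The same
applies to the fluctuation of $\rho_1$ and to $\Phi_1-\theta\Phi$. (Products
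with $k$ junctions of which some are negative enter only through these small
terms.) We conclude that
\begin{equation}
\frac{d}{dz}\langle\Phi\rangle=\Bigl[-k\kappa+\frac{k\theta}{M}
(k-1-2\epsilon\rho)\Bigr]\langle\Phi\rangle+\frac{2l}{\xi}
\bigl\langle\Phi[\cL_kf_1,f_2]+\Phi[f_1,\cL_kf_2]\bigr\rangle. \label{slow}
\end{equation}
The two frequencies have decoupled, and $\delta\omega$ appears only in a rate
that is the same for all $f_1,f_2$.

It remains to find $\cL_k$. In the eigenbasis of $\cT$, Eq.\ (\ref{sde}) gives
the noise terms
\begin{equation}
(t^{-1}dt)_{ij}=-\sqrt{R_iT_j/T_i}\;db_{ij},\qquad
d\cT_{ij}=-\sqrt{T_iT_j}\,\bigl(\sqrt{R_i}\,db_{ij}+\sqrt{R_j}\,db_{ji}^*\bigr),
\end{equation}
with $db$ distributed as $dB$, and the drift $\dot\cT=-\cT(g_1+\epsilon\cT)/M$.
(We write $g_n=\tr\cT^n$.) Second-order perturbation theory for the $T_i$ gives
the Dorokhov-Mello-Pereyra-Kumar (DMPK) equation \cite{DMPK}. The contraction
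of $(t^{-1}dt)_{ii}$ with $dT_i$ adds a drift $(1+\epsilon)n_iT_iR_i/M$. The
eigenvectors rotate by $d\cT_{ji}/(T_i-T_j)$, which moves a tag from $i$ to
$j$. For a single tag the rate is
\begin{equation}
\frac{T_iT_j(R_i+R_j)}{M(T_i-T_j)^2}-\frac{R_iT_j}{M(T_i-T_j)}
=\frac{W_{ij}}{M},\qquad W_{ij}=\frac{T_j(T_iR_j+T_jR_i)}{(T_i-T_j)^2}.
\end{equation}
The first term is the square of the rotation and the second is its contraction
with $(t^{-1}dt)_{ij}$. For several tags both acquire the bosonic factor
$n_i(n_j+1)$, as in the eigenvector moment flow of Bourgade and Yau
\cite{Bou17}. With $\partial_i=\partial/\partial T_i$ we obtain
\begin{equation}
\cL_kf=\sum_i\Bigl[T_i^2\partial_iR_i\partial_i+T_iR_i\Bigl(n_i+\beta
\sum_{j\neq i}\frac{T_j}{T_i-T_j}\Bigr)\partial_i\Bigr]f
+\frac{\beta}{2}\sum_{i\neq j}n_i(n_j+1)W_{ij}\,(f_{i\to j}-f), \label{tagged}
\end{equation}
where $f_{i\to j}$ is $f$ after the move. Since $W_{ij}\ge0$ and $\cL_k1=0$,
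this generates a Markov process in the variable $s=2L/\xi$. Without tags it is
the DMPK process. We denote by $E_k$ its average at time $s$, starting from
$T_i=1$.

Equation (\ref{slow}) does not apply within a distance $L_\omega$ of the
entrance, but this layer affects only the normalisation of its solution. For
$1\ll z\ll N$ the traces are self-averaging, with $g_1=N/z$, and the tags move
independently. According to Eq.\ (\ref{tagged}) the drift of the tagged moment
$\cT^n$ is then $-2n\cT^n/z$ plus lower powers, and deviations of $g_n$ from
its mean relax at the same rate. The memory of the layer is therefore lost at
least as fast as $z^{-2}$, and
$\langle\Phi[f_1,f_2]\rangle=\langle\Phi[1,1]\rangle E_k[f_1]E_k[f_2]$ up to
$\cO(\eta)$. The terms omitted from Eq.\ (\ref{wick}) are also of relative
order $\eta$. Extra pairings of $a$ produce extra junctions, and extra pairings
of $b$ do so after the two ends are interchanged. This establishes Eq.\
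(\ref{main}), with
\begin{equation}
m_{kq}=\frac{(q+k)!\,q!}{k!\,N^{2q}}\,E_k[h_q],\qquad
\sum_q\zeta^qh_q=\prod_i(1-\zeta T_i)^{-1-n_i}. \label{m}
\end{equation}
For the normalisation we solve Eq.\ (\ref{fast}) from $z=0$, which gives
$\tr y=N(1-\rho^2)e^{-\kappa z}$ and $\Phi[1,1]=(\tr y)^k/k!$ for
$L_\omega\ll L\ll\xi$. Continuing with Eq.\ (\ref{slow}) we find
\begin{equation}
\langle\cC^k\rangle=k!\,C_0^k\exp\Bigl[k\theta(k-1-2\epsilon\rho)\frac{L}{Nl}
\Bigr],\qquad C_0=\frac{1-\rho^2}{N}\,e^{-\kappa L/l}. \label{pure}
\end{equation}

There are two checks. For $\tau\delta\omega\ll1$ one has $\theta=\frac14$, and
Eq.\ (\ref{pure}) reduces for $k=1$ to the result
$\langle\cC\rangle=C_0\exp(-\epsilon L/2Nl)$ of Ref.\ \cite{Bee99}. The neglect
of $\cR$ can be tested for $l\ll L\ll\xi$, where the equations close for any
$L_\omega\gg l$. Let $\alpha=\langle\tr y\cT_1\rangle/\langle\tr y\rangle$. The
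contribution of $\cR$ to $d\alpha/dz$ is
$\sigma=\langle\tr t_1^\dagger wt_1\rangle/N$, and Eq.\ (\ref{sde}) gives
\begin{equation}
\frac{d\alpha}{dz}=\frac{1-2\alpha}{z}+\sigma,\qquad
\frac{d\sigma}{dz}=\frac{1}{z^2}-2\Bigl(\frac1z+\kappa\coth\kappa z\Bigr)\sigma
\quad\Longrightarrow\quad
\alpha=\frac12+\frac{\kappa z\coth\kappa z-1}{2\kappa^2z^2}.
\end{equation}
At $\delta\omega=0$ this is the known ratio
$\langle g_2\rangle/\langle g_1\rangle=\frac23$ \cite{Bee97}. At large
$\delta\omega$ it tends to the value $E_1[\cT]=\frac12$ that follows from
$\cL_1\cT=\frac12\beta(1-2\cT)(g_1+\epsilon\cT)$, with an error of order
$\eta$. The same value gives the first departure from Gaussian statistics,
$\langle\cC^2\cC^*\rangle=4\langle\cC\rangle\langle I\rangle^2
(1+L/Nl+\cdots)$.

Deep in the localised regime the average (\ref{m}) has a closed form. For
$s\gg1$ the eigenvalues separate, $T_1\gg T_2\gg\cdots$. Then $W_{ij}\to1$ for
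a move to a more transparent channel, while $W_{ij}\to0$ for the reverse move.
All tags collect on channel 1, and $h_q\to\binom{q+k}{k}T_1^q$. In the variable
$\chi=-\ln T_1$ the generator (\ref{tagged}) becomes
$\partial_\chi R_1\partial_\chi+(1-k)R_1\partial_\chi$. Without tags $\chi$
drifts with unit velocity, which is exponential localisation. \emph{One tag
cancels this drift exactly.} The variable $\chi$ then diffuses freely on the
half-line, with density $(\pi s)^{-1/2}\exp(-\chi^2/4s)$. Two or more tags
reverse the drift, and $T_1$ acquires the stationary density $(k-1)T_1^{k-2}$.
For $L\gg\xi$ and $q\ge1$ we thus arrive at
\begin{equation}
\frac{\langle\cC^{q+k}\cC^{*q}\rangle}{\langle\cC^k\rangle}=
\Bigl[\frac{(q+k)!}{k!\,N^{q}}\Bigr]^4\times
\begin{cases}
\xi/(2\pi q^2L),& k=1,\ \ \beta=1,2,\\[2pt]
(k-1)^2/(k+q-1)^2,& k\ge2,\ \ \beta=2.
\end{cases}\label{localised}
\end{equation}
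These ratios contain no exponential, in contrast with
$\langle|\cC|^{2q}\rangle=\langle I^q\rangle^2\propto L^{-3}e^{-L/\xi}$. A
typical waveguide has $\chi\approx2L/\xi$, but those that determine
$\langle\cC\rangle$ have $\chi\sim\sqrt{L/\xi}$ at \emph{both} frequencies.

For $k=0$, Eq.\ (\ref{main}) says that the two intensities become independent,
and it is easy to find how fast. By unitarity $dy_{ab}\,dy_{cd}^*$ contains the
junction-free term $2\cT_{2,ac}\cT_{1,db}\,dz/M$. Balancing it against the
decay rate $2\,{\rm Re}\,\kappa$ we obtain the rule
\begin{equation}
y_{ab}\,y_{cd}^*\to\cT_{2,ac}\cT_{1,db}/{\rm Re}\,\mu,\qquad\mu\equiv\kappa M.
\label{pair}
\end{equation}
It turns two connecting pairings of $a$ into one internal pairing at each
frequency, and a given set of internal pairings arises in $pq$ ways. The vector
$b$ contributes equally. The remainder $\cR$ does not contribute at this order,
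because no single contraction removes both junctions of $yy'$. Including the
normalisation of $a$ and $b$ we find
\begin{equation}
\frac{\langle I_1^pI_2^q\rangle}{\langle I^p\rangle\langle I^q\rangle}
=1+2pq\,\frac{L_\omega-l}{Nl}+\cO(\eta^2). \label{intensity}
\end{equation}
The $\delta\omega^{-1/2}$ tail known from the diffusive regime \cite{Ber94}
thus survives localisation with its coefficient unchanged.

We next turn to $\beta=1$, $k=2$, where $\Phi$ can be fed by products without
junctions. Write $\Phi=y_{ab}\,y_{cd}\,f_1^{bd}\cdot f_2^{ac\,*}$, where
repeated indices are summed and the dot sums over the other two entrance
indices, and define $\nabla f=M\,dr'_{bd}\,df^{bd}/dz$. Two terms of $\dot\Phi$
lose their junctions in two further steps, each of which costs a factor
$1/\mu$. The first is the term $2V_{1,bd}V_{2,ac}\,dz/M$ that time-reversal
symmetry adds to $dy_{ab}\,dy_{cd}$. Since
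$dV_1=-2\kappa V_1dz-dr_1'+\cdots$ and
$dV_2=-2\kappa V_2dz-dr_2'^\dagger+\cdots$, each $V_j$ acts as
$-\nabla/2\mu$. The second is the part of $df_1\,df_2^*$ that is proportional
to $y^*y^*$. It pairs off with $yy$ by the rule (\ref{pair}) and gives
$\nabla f_1\cdot(\nabla f_2)^*/M({\rm Re}\,\mu)^2$. All other terms need at
least three steps. Balancing these sources against the decay rate $2\kappa$ we
find
\begin{equation}
\langle\Phi\rangle=A\,\langle\nabla f_1\cdot(\nabla f_2)^*\rangle,\qquad
A=\frac{1}{4\mu}\Bigl[\frac{1}{\mu^2}+\frac{2}{({\rm Re}\,\mu)^2}\Bigr].
\label{A}
\end{equation}
For $f=h_1$ one has $\nabla f=-2r'\cT(g_1+2\cT)$. Interchange of the two ends
turns this into $2t\tilde ft^{\rm T}$ with $\tilde f=(g_1+2\cT)r'^\dagger$, so
Eq.\ (\ref{A}) can be applied once more. Using
$\nabla\tilde f=g_1^3+5g_1g_2+6g_3-2g_1^2-4g_2=-\cL_0(g_1^2+2g_2)$ we obtain
\begin{equation}
\langle\cC^3\cC^*\rangle=\Bigl[\frac{12A}{N^4}\,\frac{d}{ds}
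\langle g_1^2+2g_2\rangle\Bigr]^2,\qquad
A=\frac{3+5i}{16}\Bigl(\frac{L_\omega}{\xi}\Bigr)^3
\ \ \text{for}\ \ \tau\delta\omega\ll1. \label{algebraic}
\end{equation}
This is again a function of frequency times a function of $L/\xi$. The decay,
however, is $\propto\delta\omega^{-3}$, although $\langle\cC^2\rangle$ is a
stretched exponential. Breaking time-reversal symmetry removes the algebraic
tail.

Finally we return to the mean $\langle\cC\rangle$ and ask how long the
waveguide may be at a given frequency. We let $N\to\infty$ at fixed $\mu$ and
expand in $1/\mu$. For $x_n=\tr X^n$ and $v_n=\tr t_2^\dagger X^nt_1$, Eq.\
(\ref{sde}) gives
\begin{equation}
\begin{aligned}
M\dot x_1&=\mu^2-x_1^2-\epsilon x_2,&
M\dot x_2&=2x_1^2-4x_1x_2+\epsilon(2x_2-4x_3),\\
M\dot v_0&=-x_1v_0-\epsilon v_1,&
M\dot v_1&=(2x_1-x_2)v_0-3x_1v_1+\epsilon(2v_1-4v_2),\\
M\,dx_1dx_1&=2(1+\epsilon)(x_2-x_3)\,dz,&
M\,dx_1dv_0&=2(1+\epsilon)(v_1-v_2)\,dz,
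\end{aligned}
\end{equation}
and to leading order $M\dot x_3=6x_1(x_2-x_3)-3x_2^2$ and
$M\dot v_2=(2x_2-x_3)v_0+(4x_1-3x_2)v_1-5x_1v_2$. The leading stationary values
are $x_{1,2,3}/\mu=1,\frac12,\frac38$ and $v_{1,2}/v_0=\frac34,\frac58$. At the
next order $\langle x_1\rangle$ and $\langle x_2\rangle$ are both shifted by
$-\epsilon/4$, and ${\rm var}\,x_1=(1+\epsilon)/16$. (The mean and variance of
$x_1$ agree with Ref.\ \cite{Bro98}.) Covariances of $x_n$ with $v_m$ are of
order $v_0/\mu$. Let $\Delta=x_1-\mu$, let
$\langle v_0\rangle\propto e^{-\Gamma z/M}$, and write
$[\cdots]=\langle\cdots\rangle/\langle v_0\rangle$. The equations for $v_0$,
$\Delta v_0$, and $v_1$ give $\Gamma=\mu+[\Delta v_0]+\epsilon[v_1]$ and, up to
$\cO(1/\mu)$,
\begin{equation}
\begin{aligned}
(3\mu-\Gamma)[\Delta v_0]&=[-2\Delta^2v_0-\epsilon x_2v_0-\epsilon\Delta v_1
+2(1+\epsilon)(v_1-v_2)]=-\tfrac12\epsilon\mu+\tfrac1{16}(2+7\epsilon),\\
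(3\mu-\Gamma)[v_1]&=[(2x_1-x_2)v_0-3\Delta v_1+\epsilon(2v_1-4v_2)]
=\tfrac32\mu-\tfrac{11}{16}\epsilon .
\end{aligned}
\end{equation}
Hence $(3\mu-\Gamma)(\Gamma-\mu)=\epsilon\mu+\frac18-\frac14\epsilon$, or
$\Gamma=\mu+\frac12\epsilon+1/(16\mu)+\cO(\mu^{-2})$. In terms of lengths,
\begin{equation}
\langle\cC\rangle=C_0\exp\Bigl[-\delta_{\beta,1}\frac{L}{2Nl}
-(1+i)\frac{LL_\omega}{32N^2l^2}
+\cO\Bigl(\frac{L_\omega}{\xi},\frac{LL_\omega^2}{\xi^3}\Bigr)\Bigr].
\label{next}
\end{equation}
The new term is the same for both $\beta$ and depends on both $\delta\omega$
and $\xi$. The factorised correlator of Ref.\ \cite{Bee99} therefore requires
$L\ll\xi^2/L_\omega$, while Eq.\ (\ref{next}) extends to
$L\ll\xi^3/L_\omega^2$.

In summary, at high frequency difference the mixed moments of the transmitted
amplitudes separate into a dynamical factor and two identical static factors.
The static factor is an average over the tagged process (\ref{tagged}), which
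is explicit for $L\ll\xi$ and $L\gg\xi$. Like those of Refs.\
\cite{Bee99,Bro98}, these results are asymptotic expansions of exact evolution
equations. We have identified the order of the discarded terms but have not
proved bounds on them, and for $\beta=1$, $k\ge2$ we have worked out only the
lowest mixed moment. Microwave measurements in localised waveguides
\cite{Cha00} could test the length-independent tail (\ref{intensity}) and the
algebraic tail (\ref{algebraic}), provided that absorption is negligible over
the length of the sample.

\end{document}
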